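\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\Ge}{\epsilon}
\newcommand{\Gk}{\kappa}
\newcommand{\GL}{\Lambda}
\newcommand{\GG}{\Gamma}
\newcommand{\cg}{\overline{\nabla}}
\newcommand{\hg}{\langle h,g\rangle}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Scal}{\mathcal{S}}

\title{A barrier proof of the characterization of the gradient blow-up between convex conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The electric field is large between two planar perfect conductors at a small distance $\Ge$. A theorem of Ammari, Ciraolo, Kang, Lee and Yun states that, for strictly convex $\mathcal{C}^{2,\alpha}$ conductors, the field differs by a bounded term from that of two point charges determined by the osculating disks. We give a short proof based on a quadratic barrier and the maximum modulus principle. It yields the theorem for $\alpha=1$, with its correction factor equal to $1$. For $\alpha<1$ we show that the statement is false in general. The sharp bound for the remainder is $\Ge^{(\alpha-1)/2}$, and the remainder is bounded for all applied fields exactly when the gap is quadratic up to a cubic error.
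\end{abstract}

\noindent{\footnotesize {\bf Mathematics subject classification}: 35J25, 35B50}

\section{Introduction}

Let $D_1$ and $D_2$ be translates of two fixed bounded, strictly convex planar domains with boundaries of class $\mathcal{C}^{2,\alpha}$, $0<\alpha\le1$. Their distance $\Ge>0$ is a small parameter, and their closures stay in a fixed bounded open set $\Omega_1$. Put $E:=\mathbb{R}^2\setminus\overline{D_1\cup D_2}$ and $\Omega:=\Omega_1\cap E$, and let $\nu$ be the unit normal on $\p E$ pointing into $E$. We write points as $z=x+iy$. If the inclusions are perfect conductors placed in an entire harmonic potential $h$, the resulting potential solves
\begin{equation}\label{prob}
\begin{cases}
\Delta u=0 & \text{in } E,\\
u=\text{constant} & \text{on } \p D_j,\ j=1,2,\\
\int_{\p D_j}\p_\nu u\,d\sigma=0, & j=1,2,\\
u-h=O(|z|^{-1}) & \text{as } |z|\to\infty.
\end{cases}
\end{equation}

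In general $\nabla u$ is of size $\Ge^{-1/2}$. This was shown for disks in \cite{AKL,AKLLL} and for convex inclusions in \cite{Y,BLY}; see \cite{DY} for a recent survey. For two disks $B_1$ and $B_2$, Kang, Lim and Yun \cite{KLY} identified the singular part of $u$ as a multiple of
\begin{equation}\label{qB}
q_B(z):=\frac1{2\pi}\big(\ln|z-p_1|-\ln|z-p_2|\big),
\end{equation}
where $p_1\in B_1$ and $p_2\in B_2$ are the two points that are mirror images of each other in both circles. Equivalently, they are the fixed points of the composed reflections.

Ammari, Ciraolo, Kang, Lee and Yun \cite{ACKLY} took up the convex case. Let $z_j\in\p D_j$ be the closest points, $\Gk_j$ the curvature at $z_j$, and $B_j$ the osculating disk there. As is implicit in \cite{ACKLY}, strict convexity includes a positive lower bound for $\Gk_j$. Let $g$ be the eigenfunction of the Neumann--Poincar\'e operator of $\p E$ for the eigenvalue $1/2$ such that
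\begin{equation}\label{norm}
\int_{\p D_1}g\,d\sigma=1,\qquad \int_{\p D_2}g\,d\sigma=-1
\end{equation}
(see Lemma \ref{lem:g}), and let $\hg:=\int_{\p E}hg\,d\sigma$. Theorem 1.1 of \cite{ACKLY} asserts that
\begin{equation}\label{char}
u=-\frac{\sqrt2\,\pi\hg}{\sqrt{\Ge(\Gk_1+\Gk_2)}}\,\alpha_\Ge\,q_B+r\quad\text{in }E,
\end{equation}
with $\|\nabla r\|_{L^\infty(\Omega)}$ bounded independently of $\Ge$. The constant $\alpha_\Ge$ is $1+O(\Ge^{\alpha/2})$ if $\alpha<1$, and $1+O(\sqrt\Ge\,|\ln\Ge|)$ if $\alpha=1$.

Our aim is a short proof of this theorem. It turns out that \emph{for $\alpha<1$ the assertion is false as stated}, so we also determine when it holds and what replaces it otherwise. Choose coordinates with $z_j=(-1)^j\Ge/2$. Near $z_j$ the curve $\p D_j$ is a graph $x=x_j(y)$, and we write the width of the gap as
\begin{equation}\label{gap}
d(y):=x_2(y)-x_1(y)=\Ge+\Gk y^2+\omega(y),\qquad \Gk:=\frac{\Gk_1+\Gk_2}2 .
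\end{equation}
Constants $C$, and those implied by $O(\cdot)$, are independent of $\Ge$ and of the point considered. By Taylor's formula, $\omega(y)=O(|y|^{2+\alpha})$.

\begin{thm}\label{main}
Let $\beta\in(0,1]$ be such that $\omega(y)=O(|y|^{2+\beta})$; the choice $\beta=\alpha$ is always allowed. Then, for small $\Ge$, the solution of \eqref{prob} satisfies \eqref{char} with $\alpha_\Ge=1$ and
\begin{equation}\label{rbound}
\|\nabla r\|_{L^\infty(\Omega)}\le C\Ge^{(\beta-1)/2}.
\end{equation}
In particular, $\nabla r$ is bounded independently of $\Ge$ if $\alpha=1$, and for any $\alpha$ if $\omega(y)=O(|y|^3)$.
\end{thm}

\begin{thm}\label{sharp}
Let $h=x$. For small $\Ge$ and every real number $a$,
\begin{equation}\label{lower}
|\omega(\pm\sqrt\Ge)|\le C\Ge^{3/2}\big(1+\|\nabla(u-aq_B)\|_{L^\infty(\Omega)}\big),
\end{equation}
where $C$ is also independent of $a$.
\end{thm}

If the inclusions approach each other along the $x$-axis, then $\omega$ does not depend on $\Ge$. The two theorems then show that the conclusion of \cite[Theorem 1.1]{ACKLY} holds for all $h$ \emph{if and only if} $\omega(y)=O(|y|^3)$. For a counterexample with $\alpha<1$, take
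\[
D_j=\{x^2+y^2+|y|^{2+\alpha}<1\}+(-1)^j(1+\Ge/2).
\]
The boundaries are $\mathcal{C}^{2,\alpha}$ and positively curved, and $\omega(y)=|y|^{2+\alpha}+O(y^4)$. By \eqref{lower}, for $h=x$ the norm of $\nabla r$ is at least $C^{-1}\Ge^{(\alpha-1)/2}$, however $\alpha_\Ge$ is chosen. Thus \eqref{rbound} is sharp. Remark \ref{rem:error} locates the step of \cite{ACKLY} that fails.

The proof of Theorem \ref{main} estimates $\nabla u$ only on $\p E$, where a barrier suffices. That estimate and the zero flux condition bound the potential difference. Since $r_x-ir_y$ is holomorphic, nothing further is needed inside $E$.

The argument in \cite{ACKLY} passes through the capacitary potential of $D_1$ and $D_2$. It needs the asymptotics of the capacity, a conformal map, bounds on second tangential derivatives of $q_B$, and elliptic estimates in the gap. The closest later results are those of Li, Li and Yang \cite{LLY} and of Li \cite{Li}. In bounded domains they approximate $\nabla u$ throughout the gap by a multiple of $\nabla\big((x-x_1(y))/d(y)\big)$, using an iteration of Caccioppoli inequalities, rescaling and $W^{2,p}$ estimates. Our Lemma \ref{lem:key} is a weaker, boundary version of their estimate, and needs none of these tools.

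Several of our ingredients are known. The formula for the potential difference in Lemma \ref{lem:g} goes back to Yun \cite{Y} (see also \cite{LY,ACKLY}), as does the expansion of $p_j$. Estimating the normal derivative by barriers and inserting it into the flux condition is the method of Gorb and Novikov \cite{GN}, who used radial barriers for disks; see also \cite{BLY,CS,DYZ}. Quadratic auxiliary functions in a narrow gap appear, for instance, in \cite{W}, and the maximum modulus principle is applied to fields between conductors in \cite{KY}. What we add is the particular barrier of Section \ref{sec:key}, the direct comparison of $u$ with $q_B$, and Theorem \ref{sharp}.

Section \ref{sec:prelim} fixes notation and constructs $g$. Section \ref{sec:diff} bounds the potential difference. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{sec:main} and \ref{sec:sharp}, and the barrier argument is given in the last section.

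\section{Preliminaries}\label{sec:prelim}

We write $A\asymp B$ for $C^{-1}B\le A\le CB$. For a harmonic function $w$, the function $\cg w:=w_x-iw_y$ is holomorphic and has modulus $|\nabla w|$. If $w$ is constant on each $\p D_j$, we put
\[
[w]:=w|_{\p D_2}-w|_{\p D_1}.
\]
For fixed $\Ge$, such a function is $\mathcal{C}^1$ up to $\p E$ by classical regularity theory. We use this fact only qualitatively.

Fix $\delta_0>0$ such that, for $|y|\le2\delta_0$, the functions $x_j$ are defined and $(-1)^jx_j''\asymp1$. Since $x_j(0)=(-1)^j\Ge/2$ and $x_j'(0)=0$, on this interval
\begin{equation}\label{geom}
d\asymp\Ge+y^2,\qquad |x_j|\asymp d,\qquad |x_j'|\le C\sqrt d,\qquad d\ge\Ge .
\end{equation}
We take $\delta_0$ and $\Ge$ so small that $\max d\le1$ and $4\max d\cdot\max|x_j''|\le1$ there. Let
\[
\GG_j:=\{x_j(y)+iy:\ |y|\le\delta_0\},\qquad \GG:=\GG_1\cup\GG_2 .
\]
By convexity, $D_1\subset\{x<0\}$, $D_2\subset\{x>0\}$, and $|x|\ge C^{-1}$ on $\p E\setminus\GG$. Hence each point of $\p E\setminus\GG$ is at distance at least $C^{-1}$ from the origin and from the other inclusion.

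For $\varphi\in L^2(\p E)=L^2(\p D_1)\times L^2(\p D_2)$, let
\[
\Scal[\varphi](z):=\frac1{2\pi}\int_{\p E}\ln|z-\zeta|\,\varphi(\zeta)\,d\sigma(\zeta).
\]
The Neumann--Poincar\'e operator $\Kbb^*$ is the operator in the classical jump relation $\p_\nu\Scal[\varphi]|_\pm=(\pm\frac12+\Kbb^*)\varphi$, where $+$ denotes the limit from $E$.

\begin{lem}\label{lem:g}
Exactly one function $g$ satisfies $\Kbb^*g=\frac12g$ and \eqref{norm}. It is positive on $\p D_1$ and negative on $\p D_2$, and
\begin{equation}\label{yun}
\GL:=[u]=-\hg .
\end{equation}
\end{lem}

\begin{proof}
Let $v$ be the bounded harmonic function in $E$ equal to $0$ on $\p D_1$ and to $1$ on $\p D_2$. It is harmonic at infinity, so its total flux through $\p E$ is zero. By Hopf's lemma, $\p_\nu v$ is positive on $\p D_1$ and negative on $\p D_2$. Put
\begin{equation}\label{q}
q:=\frac{v-v(\infty)}{\int_{\p D_1}\p_\nu v\,d\sigma},\qquad g:=\p_\nu q .
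\end{equation}
Then $g$ has the stated signs and satisfies \eqref{norm}. Extend $q$ continuously by constants to $D_1$ and $D_2$. The function $q-\Scal[g]$ is harmonic in the plane and vanishes at infinity, so $q=\Scal[g]$. Hence $\p_\nu\Scal[g]|_-=0$, that is, $\Kbb^*g=\frac12g$.

If $\varphi$ is the difference of two such eigenfunctions, then $\Scal[\varphi]$ is constant on each $D_j$ and $\varphi$ has mean zero on each $\p D_j$. Thus $\int_E|\nabla\Scal[\varphi]|^2=-\int_{\p E}\Scal[\varphi]\varphi\,d\sigma=0$, and $\varphi=0$ by the jump relation.

Finally, $u-h$ and $q$ vanish at infinity, so Green's identity gives
\[
-[u]-\hg=\int_{\p E}(u-h)\,\p_\nu q\,d\sigma=\int_{\p E}q\,\p_\nu(u-h)\,d\sigma=0 .
\]
The last integral vanishes because on each $\p D_j$ the function $q$ is constant and $u$ and $h$ have zero flux.
\end{proof}

\section{Estimates of the potential difference}\label{sec:diff}

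\begin{prop}\label{prop}
We have $|\GL|\le C\sqrt\Ge$, and
\begin{equation}\label{ubdry}
\cg u=\frac{\GL}{d}+O(1)\ \text{ on }\GG,\qquad \cg u=O(1)\ \text{ on }\p E\setminus\GG .
\end{equation}
\end{prop}

This rests on the following lemma, which is proved in Section \ref{sec:key}.

\begin{lem}\label{lem:key}
Let $w$ be harmonic in $E$ and constant on each $\p D_j$. Suppose that its oscillation over the points of $\overline E$ within distance $1$ of $\p E$ is at most $M$. Then
\begin{align}
\Big|\cg w-\frac{[w]}d\Big|&\le C\Big(M+\frac{|[w]|}{\sqrt d}\Big) &&\text{on }\GG,\label{key1}\\
|\nabla w|&\le CM &&\text{on }\p E\setminus\GG,\label{key2}
\end{align}
with $C$ independent of $w$ and $\Ge$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $w$ be as in Lemma \ref{lem:key}. On $\GG_1$ we have $\p_\nu w\,d\sigma=(w_x-x_1'w_y)\,dy$. Integrating \eqref{key1} and \eqref{key2} gives
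\begin{equation}\label{flux}
\int_{\p D_1}\p_\nu w\,d\sigma=[w]\big(I+O(|\ln\Ge|)\big)+O(M),\qquad I:=\int_{-\delta_0}^{\delta_0}\frac{dy}{d(y)}\asymp\frac1{\sqrt\Ge}.
\end{equation}

By Lemma \ref{lem:g}, $\GL$ is the difference of two weighted averages of $h$, so $|\GL|\le C$. Hence the oscillation of $u-h$ is bounded on $\p E$, and therefore on $E$ by the maximum principle. So we may take $w=u$ and $M=C$. The left side of \eqref{flux} is then zero, which gives $|\GL|\le C\sqrt\Ge$. Since $d\ge\Ge$, \eqref{ubdry} now follows from \eqref{key1} and \eqref{key2}.
\end{proof}

\section{Estimates of the gradient: proof of Theorem \ref{main}}\label{sec:main}

By \eqref{yun}, formula \eqref{char} with $\alpha_\Ge=1$ means that $r=u-\GL\pi q_B/\sqrt{\Gk\Ge}$. Differentiating \eqref{qB}, we find
\begin{equation}\label{N}
\frac{\pi}{\sqrt{\Gk\Ge}}\,\cg q_B=\frac1N,\qquad N(z):=\frac{2\sqrt{\Gk\Ge}}{p_2-p_1}\,(z-p_1)(p_2-z).
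\end{equation}

The disk $B_j$ has radius $r_j=1/\Gk_j$ and center $c_j=(-1)^j(r_j+\Ge/2)$. The points $p_1,p_2$ are real and satisfy $(p_1-c_j)(p_2-c_j)=r_j^2$ for $j=1,2$. These two equations are linear in $p_1+p_2$ and $p_1p_2$, and they give
\[
p_1+p_2=\frac{\Ge(r_2-r_1)}{r_1+r_2+\Ge},\qquad p_1p_2=-\frac\Ge\Gk+O(\Ge^2).
\]
Hence $p_j=(-1)^j\sqrt{\Ge/\Gk}+O(\Ge)$ lies in $D_j$, and
\[
N(z)=(1+O(\Ge))\big(\Ge-\Gk z^2+O(\Ge|z|+\Ge^2)\big).
\]
On $\GG$ we have $|x|\le d$ and $|y|\le C\sqrt d$, so $N=\Ge+\Gk y^2+O(d^{3/2})$. Also $|z-p_j|\asymp\sqrt d$ on $\GG$, as one sees by treating $|y|\le\sqrt\Ge$ and $|y|>\sqrt\Ge$ separately. Thus
\begin{equation}\label{Nbdry}
N=d-\omega+O(d^{3/2})\ \text{ and }\ |N|\asymp d\ \text{ on }\GG,\qquad |N|\ge C^{-1}\ \text{ on }\p E\setminus\GG .
\end{equation}

We have $\cg r=\cg u-\GL/N$. By Proposition \ref{prop} and \eqref{Nbdry}, this is $O(1)$ on $\p E\setminus\GG$. On $\GG$ we have $|\omega|\le Cd^{1+\beta/2}$, and so
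\[
|\cg r|\le C+|\GL|\,\frac{|N-d|}{d\,|N|}\le C+C\sqrt\Ge\,d^{\beta/2-1}\le C\Ge^{(\beta-1)/2}.
\]
The function $\cg(r-h)$ is holomorphic in $E$ and vanishes at infinity. By the maximum modulus principle, $|\nabla(r-h)|\le C\Ge^{(\beta-1)/2}$ throughout $E$. As $\nabla h$ is bounded on $\Omega$, this proves \eqref{rbound}. \qed

\begin{rem}\rm
Apply the maximum modulus principle to $\cg(u-h)$ instead. Since $d\ge d(0)=\Ge$, \eqref{ubdry} gives
\[
\|\nabla u\|_{L^\infty(\Omega)}=\frac{|\hg|}{\Ge}+O(1).
\]
So this consequence of \eqref{char}, drawn in \cite{ACKLY}, is valid for every $\alpha\in(0,1]$, with $\alpha_\Ge=1$.
\end{rem}

\section{Sharpness: proof of Theorem \ref{sharp}}\label{sec:sharp}

Let $h=x$. We first show that $\GL\ge C^{-1}\sqrt\Ge$. Lemma \ref{lem:key} applies to the function $q$ of \eqref{q} with $M=[q]>0$. Its flux through $\p D_1$ is $1$, so \eqref{flux} gives $[q]\ge C^{-1}\sqrt\Ge$. By \eqref{key1}, there is a fixed $\delta_1>0$ such that
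\[
g\,d\sigma=(1+x_1'^2)\,q_x\,dy\ge\frac{[q]}{2d}\,dy\qquad\text{on }\GG_1\cap\{|y|\le\delta_1\}.
\]
Since $xg<0$ on both components of $\p E$, \eqref{yun} and \eqref{geom} yield
\[
\GL=\int_{\p E}|xg|\,d\sigma\ge\frac{[q]}2\int_{-\delta_1}^{\delta_1}\frac{|x_1|}{d}\,dy\ge C^{-1}\sqrt\Ge .
\]

Now put $L:=\|\nabla(u-aq_B)\|_{L^\infty(\Omega)}$ and $\tilde a:=a\sqrt{\Gk\Ge}/\pi$. Consider the points of $\GG_1$ with $|y|\le\sqrt\Ge$, where $d\asymp|N|\asymp\Ge$. By \eqref{ubdry} and \eqref{N}, $|\GL/d-\tilde a/N|\le C+L$ at these points. Multiplying by $|N|$, and using \eqref{Nbdry} and $|\GL|\le C\sqrt\Ge$, we get
\[
\Big|\GL-\tilde a-\GL\,\frac{\omega(y)}{d(y)}\Big|\le C\Ge(1+L).
\]
Comparing $y=0$ with $y=\pm\sqrt\Ge$ eliminates $\GL-\tilde a$ and leaves $\GL\,|\omega(\pm\sqrt\Ge)|\le C\Ge^2(1+L)$. The lower bound for $\GL$ now gives \eqref{lower}. \qed

\begin{rem}\label{rem:error}\rm
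The step of \cite{ACKLY} that fails for $\alpha<1$ is Lemma 6.2 there. Its hypotheses allow boundary values equal to $0$ on $\p D_1$ and to $|y|^{1+\alpha}$ on $\p D_2$ near $z_2$. The difference quotient across the gap at $y=\sqrt\Ge$ is then of order $\Ge^{(\alpha-1)/2}$, whereas the lemma claims a bounded gradient. Its proof uses that the boundary values are $O(\Ge+y^2)$, which the hypotheses guarantee only for $\alpha=1$.
\end{rem}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

By symmetry it is enough to consider a point $P\in\p D_1$. Note that $|[w]|\le M$.

Suppose first that $P=x_1(y_0)+iy_0\in\GG_1$, and put
\[
d_0:=d(y_0),\qquad \xi:=x-x_1(y),\qquad \eta:=y-y_0 .
\]
By \eqref{geom} and Taylor's formula, there is a small fixed $c>0$ such that $|\eta|\le c\sqrt{d_0}$ implies $|y|\le2\delta_0$ and
\begin{equation}\label{var}
|d(y)-d_0|\le C\sqrt{d_0}\,|\eta|\le d_0/2 .
\end{equation}
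In the region $Q:=\{0<\xi<d(y),\ |\eta|<c\sqrt{d_0}\}\subset E$ we compare
\[
\psi:=w-w(P)-[w]\frac{\xi}{d_0}\qquad\text{with}\qquad b:=\eta^2+2\xi(2d_0-\xi).
\]
Since $0\le\xi\le3d_0/2$, we have $b\ge\eta^2+d_0\xi$. By the choice of $\delta_0$,
\[
\Delta b=2-4(1+x_1'^2)-4(d_0-\xi)x_1''\le-1,\qquad |\Delta\psi|=\frac{|[w]\,x_1''|}{d_0}\le\frac{CM}{d_0}.
\]
The boundary of $Q$ has three parts.
\begin{itemize}
\item Where $\xi=0$, we have $\psi=0$ and $b\ge0$.
\item Where $\xi=d(y)$, \eqref{var} gives $|\psi|\le C|[w]|\,|\eta|/\sqrt{d_0}$ and $b\ge\eta^2+d_0^2/2\ge d_0|\eta|$.
\item Where $|\eta|=c\sqrt{d_0}$, we have $|\psi|\le3M$ and $b\ge c^2d_0$.
\end{itemize}
So if $K:=C\big(Md_0^{-1}+|[w]|\,d_0^{-3/2}\big)$ with $C$ large, the functions $Kb\pm\psi$ are superharmonic in $Q$ and nonnegative on $\p Q$. Hence $|\psi|\le Kb$ in $Q$. Both sides vanish at $P$, and therefore
\[
\Big|w_x(P)-\frac{[w]}{d_0}\Big|=|\psi_x(P)|\le Kb_x(P)=4Kd_0 .
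\]
Since $w$ is constant on $\GG_1$, we also have $|w_y(P)|=|x_1'(y_0)\,w_x(P)|\le C\sqrt{d_0}\,|w_x(P)|$. These two inequalities give \eqref{key1}.

Suppose now that $P\in\p D_1\setminus\GG_1$. Take a disk $\{|z-\zeta|<\rho\}\subset D_1$ tangent to $\p D_1$ at $P$, with $\rho$ fixed and $3\rho<\min\{1,\operatorname{dist}(P,D_2)\}$. By the maximum principle,
\[
|w(z)-w(P)|\le M\log_2\frac{|z-\zeta|}{\rho}\qquad\text{in }E\cap\{|z-\zeta|<2\rho\}.
\]
Both sides vanish at $P$, so $|\nabla w(P)|=|\p_\nu w(P)|\le M/(\rho\ln2)$. This is \eqref{key2}. \qed

\end{document}
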